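\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill$\blacksquare$\medskip}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Op}{O_p(1)}

\title{Mixed CSIT without a Multicast Code --- A Short Proof of the Degrees of Freedom of the Two User MISO BC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two user multiple-input-single-output (MISO) broadcast channel with perfect outdated and imperfect current channel state information at the transmitter (CSIT) has $2-\frac23\alpha$ degrees of freedom (DoF), where $P^\alpha$ is the interference power that survives zero-forcing. We give a short proof of this theorem of Gou and Jafar, which was found independently, under different fading assumptions, by Yang et al. Achievability comes from one explicit map on three time slots, in which a fresh symbol overwrites the digits of the interference that lie below the noise. The outer bound comes from swapping two copies of one estimation error. In both directions, the calculation reduces to inverting a $2\times2$ matrix and applying the same elementary entropy inequality. The users may have different fading densities, which need not be bounded or isotropic.
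\end{abstract}

\section{Introduction}
The number of streams that a broadcast channel (BC) supports depends on how accurate the transmitter's channel knowledge is and on when it arrives. For two transmit antennas and two single-antenna receivers under i.i.d.\ fading, three cases are relevant here.
\begin{enumerate}
\item {\bf Perfect current CSIT:} Zero-forcing removes all interference and gives 2 DoF.
\item {\bf Delayed CSIT:} Only past channels are known. Maddah-Ali and Tse \cite{MAT} showed that retransmitting overheard interference gives $\frac43$ DoF, and that this is optimal.
\item {\bf Mixed CSIT:} Past channels are known, together with an estimate of the present one whose error has variance $\sigma^2=P^{\alpha-1}$ at transmit power $P$.
\end{enumerate}
The third case was introduced by Kobayashi et al.\ \cite{KYGY}. Gou and Jafar \cite{GJ} and Yang et al.\ \cite{YKGY} showed that its DoF interpolate linearly between the first two. Our purpose is to prove this with as little machinery as possible.

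\subsection{Overview of results}
We prove that the sum DoF equal $2-\frac23\alpha$ for all $0\le\alpha\le1$ in the setting of \cite{GJ}, where the users need not be statistically equivalent. Beyond basic properties of entropy, we use only Fano's inequality and the point-to-point random coding theorem. The proof never takes the expectation of an inverse channel gain or of its logarithm, so it needs no regularity of the fading densities.

\subsection{The earlier proofs: key ideas}
\subsubsection{The achievable scheme of \cite{GJ,YKGY}}
The scheme starts with the first slot of \cite{KYGY}, which carries two symbols per user and leaves interference of power $P^\alpha$ at each receiver. Each interference term is compressed into about $\alpha\log P$ bits. These bits are channel coded as a common message and superposed on two new private codewords. A receiver decodes the common messages, cancels them, decodes its private codewords, and finally decodes a MIMO channel built from the reconstructed interference. Thus the quantizer, the superposition code and the MIMO channel each need an analysis, and the quantization rate has to be matched to the common rate. Later schemes cover more general settings by using more phases \cite{CE}, or several rounds and a two-step quantizer \cite{QMAT}.

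\subsubsection{The outer bounds of \cite{GJ,YKGY}}
Both bounds give one receiver's output to the other. Gou and Jafar then remove the delayed CSIT by El Gamal's theorem on feedback in physically degraded channels \cite{EG}, pass to a compound channel with a second realization of each user's fading, and supply an amplified noise term as side information. Yang et al.\ reduce to Gaussian inputs by an extremal inequality of Liu--Viswanath type \cite{LV}, and bound the resulting optimization over covariance matrices by assuming isotropic errors.

\subsection{New proof: overwriting the interference}
Let $s_1$ and $s_2$ be sent along the two estimated zero-forcing directions. Our starting point is that
\begin{quote}
\emph{if $|s_1-s_2|\le1/\sigma$, then each receiver obtains its own symbol to within noise by a single division, however large the symbols are.}
\end{quote}
The reason is that the leakage of $s_2$ at receiver 1 is attenuated by $\sigma$, so up to noise it is a known multiple of $s_1$.

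Write the interference at receiver 1 in the first slot as $\sigma B$. Receiver 2 wants $B$ to full precision, as a second equation in its own symbols. Receiver 1 needs $B$ only to precision $1/\sigma$. We therefore send $B$ itself to receiver 2, and in the same slot send receiver 1 a copy of $B$ whose digits below $1/\sigma$ are replaced by a fresh symbol. The two numbers differ by at most $1/\sigma$, so both get through. One more slot treats the other interference term. In three slots, each user obtains three symbols, worth $1$, $1$ and $1-\alpha$ DoF. The leading digits of $B$ take the place of the common message of \cite{GJ,YKGY}, but we neither count their bits nor build a code for them.

For the outer bound we add a second realization $y_1'$ of receiver 1's output. A symmetry within each slot bounds $2R_1+R_2$ by the entropies of $y_1$, of $y_1'$, and of $y_2$ given both. These are again worth at most $1$, $1$ and $1-\alpha$ DoF.

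Several ingredients are borrowed. The first slot is that of \cite{KYGY}, and analog retransmission goes back to \cite{MAT}. Replacing low-order digits by data is a standard device in information embedding \cite{CW}, and rounding a received signal to recover coarse interference also occurs in \cite{QMAT}. The outer bound combines the second realization from \cite{GJ} with the chain rule expansion used in \cite{YKGY}. Using a per-slot symmetry in place of El Gamal's theorem is an idea of Vaze and Varanasi for delayed CSIT \cite{VV}; see also the virtual receivers in \cite{MTU}. Lemma~\ref{lem:ent} is a variant of the continuum Fano inequality \cite{DW}.

\section{System Model}\label{sec:model}
At time $t$ the receivers observe
\begin{equation}
y_1(t)=\bh^\dagger(t)\bx(t)+z_1(t),\qquad y_2(t)=\bg^\dagger(t)\bx(t)+z_2(t),
\end{equation}
where $\bx(t)\in\mathbb{C}^2$, $E\|\bx(t)\|^2\le P$ and $z_k(t)\sim\mathcal{CN}(0,1)$. Each channel is the sum of an estimate and an error:
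\begin{equation}
\bh=\hat\bh+\tilde\bh=\sqrt{1-\sigma^2}\,\bh_0+\sigma\bh_1,\qquad
\bg=\hat\bg+\tilde\bg=\sqrt{1-\sigma^2}\,\bg_0+\sigma\bg_1 .
\end{equation}
Here $\sigma^2=P^{\alpha-1}$ and $0\le\alpha\le1$. The normalized vectors $\bh_0,\bh_1,\bg_0,\bg_1$ have zero mean, identity covariance, and arbitrary, possibly different, densities that do not depend on $P$.\footnote{Some uniformity in $P$ is implicit in \cite{GJ}. Without it the errors could be negligible with probability tending to one, and zero-forcing would give 2 DoF. Our proof also allows laws that vary with $P$, provided all their weak limit points have densities: in Lemma~\ref{lem:gen}, pass to subsequences and use convergence in law.} These vectors and the noises are mutually independent and i.i.d.\ in time.

The messages $W_1,W_2$ are uniform, and independent of each other, the fading and the noise. Let $S(t)=(\hat\bh(t),\hat\bg(t),\tilde\bh(t),\tilde\bg(t))$. In a code of length $n$, the input $\bx(t)$ is a function of $(W_1,W_2,S^{t-1},\hat\bh(t),\hat\bg(t))$, and receiver $k$ decodes $W_k$ from $(y_k^n,S^n)$. With $C_\Sigma(P)$ the supremum of the sum rates $R_1+R_2$ achievable with vanishing error probability, the sum DoF are
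\[
d=\lim_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\]
Logarithms are natural and $P\ge3$. Note that $1\le1/\sigma\le\sqrt P$.

\subsection{Zero-forcing directions}
We use unit vectors $\bv,\bu$ with $\hat\bg^\dagger\bv=\hat\bh^\dagger\bu=0$. For $\alpha<1$ take $\bv=\bg_0^\perp$ and $\bu=\bh_0^\perp$, where $\mathbf{w}^\perp=(\bar w_2,-\bar w_1)^T/\|\mathbf{w}\|$. For $\alpha=1$ the estimates vanish, and we take the standard basis.

We write $X=\Op$ if $X$ is bounded in probability, that is,
\[
\lim_{M\to\infty}\limsup_{P\to\infty}\Pr(|X|>M)=0 .
\]
This property is preserved by sums and products, and it implies $\Pr(|X|>\log P)\to0$. The next lemma lists every random quantity by which we will divide. An estimate whose denominator is zero may be defined arbitrarily, since by the lemma this event has vanishing probability.

\begin{lemma}\label{lem:gen}
Let $\bh_1'$ be an independent copy of $\bh_1$, and put $\tilde\bh'=\sigma\bh_1'$ and $\bh'=\hat\bh+\tilde\bh'$. The reciprocal of each of the following is $\Op$:
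\[
\det[\bh~\bg],\quad \sigma^{-1}\det[\bh~\bh'],\quad \det[\bv~\bu],\quad \bh^\dagger(\bv+\bu),\quad \bg^\dagger(\bv+\bu).
\]
\end{lemma}
\begin{proof}
Fix the normalized vectors and let $P\to\infty$. It suffices to show that each quantity has an almost surely nonzero limit. The vectors $\bv,\bu$ do not move, and $(\bh,\bg)$ tends to a pair $(\bh_\infty,\bg_\infty)$, equal to $(\bh_0,\bg_0)$ if $\alpha<1$ and to $(\bh_1,\bg_1)$ if $\alpha=1$.

A vector with a density almost surely avoids any affine complex line chosen independently of it. This settles the first two limits, $\det[\bh_\infty~\bg_\infty]$ and $\det[\bh_\infty~~\bh_1'-\bh_1]$. For $\alpha=1$ it settles the rest too, because $\bv,\bu$ is a fixed basis. For $\alpha<1$ the last three limits are $\det[\bg_0^\perp~\bh_0^\perp]$, $\bh_0^\dagger\bg_0^\perp$ and $\bg_0^\dagger\bh_0^\perp$, which vanish only if $\det[\bh_0~\bg_0]=0$.
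\end{proof}

\subsection{From estimates to entropy}
\begin{lemma}\label{lem:ent}
Let $\xi$ be a complex random variable and let $\hat\xi$ be a function of an observation $V$. For every $r\ge1$,
\[
h(\xi\mid V)\le\log(4\pi r^2)+\Pr(|\xi-\hat\xi|>r)\log P+\frac{E|\xi|}{\sqrt P}.
\]
\end{lemma}
\begin{proof}
Let $q(\cdot\mid V)$ be the average of two densities on $\mathbb{C}$: the uniform density on the disc of radius $r$ about $\hat\xi$, and $w\mapsto e^{-|w|/\sqrt P}/(2\pi P)$. Relative entropy is nonnegative, so $h(\xi\mid V)\le E[-\log q(\xi\mid V)]$. The integrand is at most $\log(2\pi r^2)$ when $|\xi-\hat\xi|\le r$, and at most $\log(4\pi P)+|\xi|/\sqrt P$ otherwise.
\end{proof}

\section{Results}
\begin{theorem}[Gou and Jafar \cite{GJ}]\label{thm:main}
For every $0\le\alpha\le1$, the channel of Section~\ref{sec:model} has
\[
d=2-\frac23\alpha .
\]
\end{theorem}
Section~\ref{sec:outer} shows that $2R_1+R_2$ and $R_1+2R_2$ are at most $(3-\alpha)\log P+o(\log P)$. Section~\ref{sec:ach} meets both bounds with $1-\frac\alpha3$ DoF per user. Both arguments include the endpoint $\alpha=1$, which is delayed CSIT without statistical equivalence of the users.

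\section{Outer bounds}\label{sec:outer}
Consider a sequence of codes achieving $(R_1,R_2)$. Introduce the virtual output
\[
y_1'(t)=\bh'(t)^\dagger\bx(t)+z_1'(t),\qquad \bh'(t)=\hat\bh(t)+\tilde\bh'(t),
\]
where $(\tilde\bh'(t),z_1'(t))$ is a fresh independent copy of $(\tilde\bh(t),z_1(t))$. In this section $S(t)$ also includes $\tilde\bh'(t)$, which the code ignores. Put
\[
U(t)=(W_1,y_1^{t-1},y_2^{t-1},S^{t-1}).
\]
Since $S(t)$ is independent of $(U(t),W_2)$, Fano's inequality and the chain rule give
\begin{align}
nR_1-o(n)&\le I(W_1;y_1^n,S^n)\le\sum_{t=1}^n I(U(t);y_1(t)\mid S(t)),\label{eq:f1}\\
nR_2-o(n)&\le I(W_2;y_1^n,y_2^n,S^n\mid W_1)\nonumber\\
&=\sum_{t=1}^n I(W_2;y_1(t),y_2(t)\mid U(t),S(t)).\label{eq:f2}
\end{align}

Fix $t$ and drop it from the notation. By Cauchy--Schwarz, each of $y_1,y_1',y_2$ has mean absolute value at most $\sqrt{2P}+1\le3\sqrt P$. Lemma~\ref{lem:ent} with $r=1$ therefore gives
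\begin{equation}\label{eq:single}
h(y_1\mid S)\le\log P+\log(4\pi)+3,
\end{equation}
and likewise for $y_1'$ and $y_2$. The noise bounds all the entropies below from beneath, so they are finite.

The input is chosen without knowledge of the current errors. Hence swapping $(\tilde\bh,z_1)$ with $(\tilde\bh',z_1')$ preserves the joint law and fixes $U$ and $\bx$. It exchanges $y_1$ with $y_1'$ and only permutes the components of $S$. Thus $h(y_1'\mid U,S)=h(y_1\mid U,S)$. As $(W_2,U,S)$ determines $\bx$,
\begin{align*}
I(W_2;y_1,y_2\mid U,S)&\le I(W_2;y_1,y_1',y_2\mid U,S)\\
&=h(y_1,y_1',y_2\mid U,S)-3\log(\pi e)\\
&\le2h(y_1\mid U,S)+h(y_2\mid y_1,y_1',S).
\end{align*}
Adding $2I(U;y_1\mid S)=2h(y_1\mid S)-2h(y_1\mid U,S)$ removes $U$ from the right side:
\begin{equation}\label{eq:slot}
2I(U;y_1\mid S)+I(W_2;y_1,y_2\mid U,S)\le2h(y_1\mid S)+h(y_2\mid y_1,y_1',S).
\end{equation}

To bound the last term, solve $\bg^\dagger=\lambda\bh^\dagger+\lambda'\bh'^\dagger$. The coefficients are functions of $S$. By Cramer's rule and Lemma~\ref{lem:gen}, $\sigma\lambda$ and $\sigma\lambda'$ are $\Op$. The estimate $\lambda y_1+\lambda'y_1'$ of $y_2$ thus has error
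\[
z_2-\lambda z_1-\lambda'z_1'=\sigma^{-1}\Op .
\]
Lemma~\ref{lem:ent} with $r=\sigma^{-1}\log P$ yields
\begin{equation}\label{eq:third}
h(y_2\mid y_1,y_1',S)\le(1-\alpha)\log P+o(\log P).
\end{equation}
The error does not involve $\bx$, so the $o(\log P)$ term is the same for every code, every $n$ and every $t$.

Add twice \eqref{eq:f1} to \eqref{eq:f2}, apply \eqref{eq:single}--\eqref{eq:third}, divide by $n$ and let $n\to\infty$. The result is
\[
2R_1+R_2\le(3-\alpha)\log P+o(\log P).
\]
We never compared the fading laws of the two users, so the same argument bounds $R_1+2R_2$. Summing the two bounds gives $C_\Sigma(P)\le(2-\frac23\alpha)\log P+o(\log P)$.

\section{Achievability}\label{sec:ach}
Users 1 and 2 have symbols $\mathbf{a}=(a_1,a_2,a_3)$ and $\mathbf{b}=(b_1,b_2,b_3)$. All six are independent and uniform on discs centered at $0$. The radius is $\sqrt P$ for $a_1,a_2,b_1,b_2$, and $1/(4\sigma)$ for $a_3,b_3$. Each phase is a single slot, in which we send
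\[
\bx(t)=\bv(t)s_1(t)+\bu(t)s_2(t).
\]

\subsection*{Phase 1}
Send $(s_1,s_2)=(a_1+\sigma b_2,\;b_1+\sigma a_2)$. With all vectors taken at time 1, define
\begin{equation}\label{eq:AB}
A=\sigma^{-1}\bg^\dagger\bv\,a_1+\bg^\dagger\bu\,a_2,\qquad
B=\sigma^{-1}\bh^\dagger\bu\,b_1+\bh^\dagger\bv\,b_2 .
\end{equation}
The outputs are
\begin{align}
y_1(1)&=\bh^\dagger\bv\,a_1+\sigma\bh^\dagger\bu\,a_2+\sigma B+z_1(1),\label{eq:y11}\\
y_2(1)&=\bg^\dagger\bu\,b_1+\sigma\bg^\dagger\bv\,b_2+\sigma A+z_2(1).
\end{align}
We have $\sigma^{-1}\bg^\dagger\bv=\bg_1^\dagger\bv$ and $\sigma^{-1}\bh^\dagger\bu=\bh_1^\dagger\bu$. So each of the four coefficients in \eqref{eq:AB} is the inner product of a vector of identity covariance with an independent unit vector, and has second moment 1.

\subsection*{Phases 2 and 3}
The transmitter now knows $A$ and $B$ from delayed CSIT. Let $Q$ round to the nearest point of the grid $\sigma^{-1}(\mathbb{Z}+i\mathbb{Z})$, and set
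\[
A'=Q(A)+b_3,\qquad B'=Q(B)+a_3 .
\]
Send $(s_1,s_2)=(A,A')$ in slot 2 and $(s_1,s_2)=(B',B)$ in slot 3. Since $\frac1{\sqrt2}+\frac14<1$,
\begin{equation}\label{eq:close}
|A-A'|\le1/\sigma,\qquad|B-B'|\le1/\sigma .
\end{equation}

For any fixed values of the six symbols, $A$ and $B$ have root mean square at most $2\sqrt P$, and $A'$ and $B'$ at most $3\sqrt P$. Also $\|\bx(1)\|\le4\sqrt P$. Hence $E\|\bx(t)\|^2\le25P$ in every slot. To meet the power constraint, the transmitter actually sends $\bx/5$ and the receivers multiply by 5. This only replaces $z_k$ by $5z_k$, and all we use about the noise is that it is $\Op$.

\subsection*{Recovering the symbols}
We show that receiver 1 can estimate each $a_j$ from $Y_1=(y_1^3,S^3)$ with error $\Op$. In slots 2 and 3, \eqref{eq:close} and $\bh^\dagger\bu=\sigma\bh_1^\dagger\bu$ give
\[
y_1=\bh^\dagger(\bv+\bu)\,s_1+\underbrace{\bh_1^\dagger\bu\;\sigma(s_2-s_1)+z_1}_{\Op}.
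\]
By Lemma~\ref{lem:gen}, dividing by $\bh^\dagger(\bv+\bu)$ produces estimates
\[
\hat A=A+\Op,\qquad\hat B=B'+e,\quad e=\Op .
\]

For the third symbol take $\hat a_3=\hat B-Q(\hat B)$. If $|e|<1/(4\sigma)$, then $Q(\hat B)=Q(B)$ and $\hat a_3-a_3=e$. Otherwise $|\hat a_3-a_3|\le|\hat a_3|+|a_3|\le1/\sigma\le4|e|$. In both cases the error is at most $4|e|=\Op$.

For the first two symbols, \eqref{eq:close} gives $|\sigma B-\sigma\hat B|\le1+|e|$. So by \eqref{eq:AB} and \eqref{eq:y11}, with all vectors taken at time 1,
\[
\begin{bmatrix}y_1(1)-\sigma\hat B\\ \hat A\end{bmatrix}
=\begin{bmatrix}\bh^\dagger\bv&\sigma\bh^\dagger\bu\\ \sigma^{-1}\bg^\dagger\bv&\bg^\dagger\bu\end{bmatrix}
\begin{bmatrix}a_1\\a_2\end{bmatrix}+\Op .
\]
The entries of this matrix are $\Op$, and its determinant is $\overline{\det[\bh~\bg]}\,\det[\bv~\bu]$. By Lemma~\ref{lem:gen} its inverse is $\Op$. Applying the inverse gives $a_1$ and $a_2$ with error $\Op$.

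\subsection*{Achievable rates}
Since $|a_j|\le\sqrt P$, Lemma~\ref{lem:ent} with $r=\log P$ gives $h(a_j\mid Y_1)\le o(\log P)$ for $j=1,2,3$. Therefore
\begin{align*}
I(\mathbf{a};Y_1)&\ge h(\mathbf{a})-\sum_{j=1}^3h(a_j\mid Y_1)\\
&\ge2\log(\pi P)+\log\frac{\pi}{16\sigma^2}-o(\log P)=(3-\alpha)\log P-o(\log P).
\end{align*}
Exchanging the users, and slots 2 and 3, gives the same bound for $I(\mathbf{b};Y_2)$, where $Y_2=(y_2^3,S^3)$.

Finally, repeat the three-slot map, feeding it from two independent random codebooks with i.i.d.\ letters distributed as $\mathbf{a}$ and $\mathbf{b}$. Averaged over the other user's codebook, each of $\mathbf{a}\to Y_1$ and $\mathbf{b}\to Y_2$ is a memoryless point-to-point channel. The random coding theorem states that on such a channel, with arbitrary alphabets, the average error probability of an i.i.d.\ codebook tends to zero at every rate below the mutual information of its input distribution (see \cite{Gal}). So some pair of codebooks makes both error probabilities small. The power constraint holds for every pair of codewords. Thus
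\[
C_\Sigma(P)\ge\frac{I(\mathbf{a};Y_1)+I(\mathbf{b};Y_2)}{3}\ge\Big(2-\frac23\alpha\Big)\log P-o(\log P),
\]
which completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Conclusion}
Both halves of the DoF theorem for mixed CSIT follow from elementary estimation. Two realizations of one user's output determine the other user's output to precision $1/\sigma$, which gives the outer bound. Two symbols that agree to precision $1/\sigma$ can be delivered in the same slot, which lets each retransmission of interference carry $1-\alpha$ DoF of new data and attains that bound.

\end{document}
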